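\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in,textheight=8.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Rewriting systems for automorphism groups]{Finite convergent rewriting systems for automorphism groups of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Automorphism groups of right-angled Coxeter groups are finitely presented, and regular normal forms for them are known for special defining graphs. We prove that the automorphism group and the outer automorphism group of every right-angled Coxeter group, and more generally of every graph product of finite groups, have finite convergent rewriting systems. The same construction applies to the pure symmetric automorphism group of every right-angled Artin group, and hence to the McCool groups and the loop braid groups.
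\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G_v$ be a nontrivial group for each $v\in V$. The \emph{graph product} of these groups is
\[
G=\langle\, G_v\ (v\in V)\mid [G_v,G_w]=1 \text{ whenever $v$ and $w$ are adjacent}\,\rangle .
\]
It is a \emph{right-angled Coxeter group} if every $G_v$ has order two, and a \emph{right-angled Artin group} if every $G_v$ is infinite cyclic. Let $\Aut^0(G)$ be the group of automorphisms whose restriction to each $G_v$ is conjugation by an element of $G$ (depending on $v$), and let $\Out^0(G)=\Aut^0(G)/\Inn(G)$. For a right-angled Coxeter group, $\Aut^0(G)$ has finite index in $\Aut(G)$~\cite{tits}. For a right-angled Artin group it is the \emph{pure symmetric automorphism group}. For a free group it is the \emph{McCool group}, the pure motion group of a trivial link in $3$-space.

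Much is known about presentations of these groups and spaces on which they act. Finite presentations of $\Aut^0(G)$ are due to McCool~\cite{mccool} for free groups, to M\"uhlherr~\cite{muhlherr} and independently Laurence (see~\cite{gpr}) for right-angled Coxeter groups, and to Toinet~\cite{toinet} for right-angled Artin groups. McCullough and Miller~\cite{mm} construct a contractible complex for the symmetric automorphisms of a free product. Ardaiz Gal\'e and Mart\'inez P\'erez~\cite{amp} extend that complex to right-angled Artin groups, and Corrigan~\cite{corrigan} builds an Outer space in the same setting.

The problem considered here is whether these groups have presentations that compute their own normal forms. A \emph{finite convergent} (or \emph{complete}) \emph{rewriting system} for a group $H$ consists of a finite monoid generating set $A$ and a finite set of rules $u\ra u'$, where $u,u'\in A^*$ represent the same element of $H$, subject to two conditions:
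\begin{itemize}
\item no word admits an infinite succession of replacements $xuy\ra xu'y$;
\item each element of $H$ is represented by exactly one word to which no rule applies.
\end{itemize}
A group with such a system has a regular language of normal forms that is closed under taking subwords, and it is autostackable~\cite{bhh}. Deciding which groups have such systems is a long-standing problem; Gray and Linton~\cite{gl} give a recent account.

The closest earlier results concern special graphs. Guti\'errez and Krsti\'c~\cite{gk} find a regular language of normal forms for the McCool groups. Piggott and Ruane~\cite{pr} find Markov languages of normal forms for the automorphism groups of free products of groups of order two, and for the palindromic automorphism groups of free groups. Guti\'errez, Piggott and Ruane~\cite{gpr} obtain regular normal forms for $\Aut^0(G)$ and $\Out^0(G)$ when $G$ is the right-angled Artin group of a tree. If the vertex groups are cyclic and $\Gamma$ has no separating intersection of links, then $\Aut^0(G)$ is itself a graph product of cyclic groups~\cite{crsv}, and so has a finite convergent rewriting system by~\cite{hm}. To our knowledge, the existence of such systems in all ranks has been open even when $\Gamma$ has no edges, and for general $\Gamma$ no regular normal form was known.

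We solve the problem for every graph.

\begin{thm}\label{thm:main}
Let $G$ be a graph product of finitely many groups, each of which is finite or infinite cyclic. Then $\Out^0(G)$ has a finite convergent rewriting system in which the left side of every rule has length two.
\end{thm}

\begin{cor}\label{cor:main}
Each of the following groups has a finite convergent rewriting system:
\begin{enumerate}
\item $\Aut^0(G)$, for $G$ as in Theorem~\ref{thm:main}; in particular, the pure symmetric automorphism group of any right-angled Artin group;
\item $\Aut(G)$ and $\Out(G)$, for any graph product $G$ of finitely many finite groups; in particular, for any right-angled Coxeter group;
\item $\Aut(G)$ and $\Out(G)$, for any right-angled Artin group $G$ such that the link of no vertex is contained in the star of another;
\item the McCool groups, the loop braid groups, and the palindromic automorphism groups of finitely generated free groups.
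\end{enumerate}
\end{cor}

The rules are listed in Section~\ref{sec:proof}. The normal forms are greedy, in the manner of the Garside normal form for braids~\cite[Chapter~9]{echlpt}. The first letter of an automorphism is read off from the relative positions of the vertex groups in the building determined by that automorphism. Termination is proved by means of a weight, which measures how much a test word must be edited as it is carried along a product of automorphisms. The argument depends on the conjugacy classes of the vertex groups being preserved, and it does not cover $\Aut(F_n)$ or $\mathrm{GL}_n(\mathbb Z)$.

Section~\ref{sec:background} collects the results that we quote and the geometry of graph products that we need. In Section~\ref{sec:step} we construct the first letter of the normal form and show that it can be recognized locally. Section~\ref{sec:order} introduces the weight and a well-founded order on paths, and Section~\ref{sec:interlude} illustrates them for free products. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}.

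\section{Background and notation}\label{sec:background}

From now on each $G_v$ is finite or infinite cyclic. We write $\lk(v)$ for the set of neighbors of $v$, and $\st(v)=\lk(v)\cup\{v\}$. For $U\subseteq V$, let $G_U$ be the subgroup generated by the $G_v$ with $v\in U$. Killing the other vertex groups gives a retraction $G\ra G_U$. The normalizer in $G$ of a subgroup $B$ is denoted $N(B)$.

\subsection{Rewriting systems and graph products}

We use the following known results.

\begin{lem}[Groves and Smith~\cite{gs}; Hermiller and Meier~\cite{hm}]\label{lem:closure}
The class of groups with finite convergent rewriting systems is closed under extensions, under passing to overgroups of finite index, and under graph products over finite graphs.
\end{lem}

\begin{lem}[Green~\cite{green}; for (1) see also~\cite{am}]\label{lem:green}
The graph product $G$ has the following properties.
\begin{enumerate}
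\item $N(G_v)=G_{\st(v)}=G_v\times G_{\lk(v)}$ for every $v\in V$.
\item $G$ is residually finite. Being finitely generated, it is therefore Hopfian.
\item If all vertex groups are finite, then every finite subgroup of $G$ is conjugate into $G_U$ for some clique $U$.
\end{enumerate}
\end{lem}

If $\st(v)=V$, then $G=G_v\times G_{V\setminus\{v\}}$ and $\Out^0(G)\cong\Out^0(G_{V\setminus\{v\}})$. Theorem~\ref{thm:main} is trivial when $V$ is empty. So until the end of its proof we assume that
\[
V\neq\emptyset\quad\text{and}\quad \st(v)\neq V\text{ for all }v\in V.
\]
Composing the retractions onto the groups $G_{\st(v)}$ then shows that $\bigcap_v N(G_v)=1$.

\subsection{Chambers, walls and galleries}

The geometry in the rest of this section is that of the right-angled building of $G$ (see~\cite{davis}). We set it up so that all of the buildings obtained by applying elements of $\Aut^0(G)$ have the same set of walls.

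A \emph{wall of type $v$} is a conjugate of $G_v$. The retractions show that the type of a wall is well defined. Two distinct walls \emph{cross} if they commute elementwise, and otherwise they are \emph{separate}.

A \emph{chamber} is a tuple $c=(c_v)_{v\in V}$ of the form $(\phi(G_v))_{v\in V}$ with $\phi\in\Aut^0(G)$. We say that $c$ \emph{contains} the walls $c_v$, and write $c_v\in c$. The group $G$ is the graph product of the $c_v$ over $\Gamma$, and $c_v$ is separate from $c_w$ exactly when $w\notin\st(v)$.

The group $G$ acts freely on chambers by conjugation, and we write this action as $c\mapsto gc$. A \emph{marking} is a $G$-orbit of chambers. Let $c^\circ=(G_v)_{v\in V}$, and let $X^\circ$ be its marking. The group $\Out^0(G)$ acts transitively on markings. The stabilizer of $X^\circ$ is finite, since each of its elements is represented by an automorphism preserving every $G_v$, and each $\Aut(G_v)$ is finite.

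A \emph{gallery} of length $L$ in a marking $X$ consists of chambers $d_0,\dots,d_L\in X$, walls $B_1,\dots,B_L$, and \emph{labels} $b_p\in B_p$, such that
\[
B_p\in d_{p-1}\quad\text{and}\quad d_p=b_pd_{p-1}\qquad(1\le p\le L).
\]
We call $(B_p,b_p)$ the $p$-th \emph{step}. Note that $B_p\in d_p$ as well. Trivial labels are allowed.

Identify $g\in G$ with $gc^\circ\in X^\circ$. A step then goes from $g$ to $ga$ for some $a\in G_v$, and has wall $gG_vg^{-1}$ and label $gag^{-1}$. Thus galleries in $X^\circ$ with a given initial chamber correspond to words in the vertex groups. By transitivity, the same description applies in every marking. In particular, any two chambers of a marking are joined by a gallery. By the presentation of $G$, two galleries with the same ends differ by a sequence of the following \emph{moves} and their inverses:
\begin{itemize}
\item delete a step with trivial label;
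\item replace consecutive steps $(B,b),(B,b')$ by $(B,b'b)$;
\item interchange consecutive steps whose walls cross.
\end{itemize}

\begin{lem}\label{lem:rigid}
Suppose that galleries in markings $X$ and $Y$ have the same sequence of steps, and that walls of every type occur in it. Then $X=Y$.
\end{lem}

\begin{proof}
Both initial chambers contain the conjugate of $B_p$ by $(b_{p-1}\cdots b_1)^{-1}$, for every $p$. Hence they are equal.
\end{proof}

Let $X(B)$ denote the set of chambers of $X$ that contain the wall $B$.

\begin{lem}\label{lem:carrier}
Let $X$ be a marking and $B$ a wall.
\begin{enumerate}
\item The set $X(B)$ is a single $N(B)$-orbit, and any two of its chambers are joined by a gallery all of whose walls lie in $N(B)$.
\item A wall $C$ lies in $N(B)$ if and only if $C$ equals or crosses $B$. In that case $X(B)\cap X(C)\neq\emptyset$.
\item There is a decomposition $N(B)=B\times L(B)$ such that, for every chamber $d$ containing $B$, the group $L(B)$ is generated by the walls of $d$ that cross $B$.
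\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we may assume that $X=X^\circ$ and $B=G_v$. Part (1) follows from Lemma~\ref{lem:green}(1). For (2), suppose that $C=gG_wg^{-1}$ lies in $G_{\st(v)}$, and let $r$ be the retraction onto this subgroup. Since $C=r(C)$, we have $w\in\st(v)$, and $r(g)c^\circ$ contains both $B$ and $C$. So $C$ equals or crosses $B$. The converse is clear.

For (3), let $v$ be the type of $B$. By Lemma~\ref{lem:green}(1), the walls of $d$ that cross $B$ generate a direct complement to $B$ in $N(B)$. This complement is the kernel of the restriction to $N(B)$ of the retraction $G\ra G_v$, so it does not depend on $d$.
\end{proof}

We write $\pi_B\colon N(B)\ra B$ for the projection with kernel $L(B)$.

\subsection{Angles}

Let $d,e\in X$, and let $B$ be a wall. Choose a gallery from $d$ to $e$, and let $p_1<\dots<p_k$ be the positions of the steps with wall $B$. The \emph{angle} at $B$ is
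\[
\angle^X_B(d,e)=b_{p_k}\cdots b_{p_1}\in B.
\]
The moves do not change this product, so it is independent of the gallery. We omit the superscript when the marking is clear. Angles satisfy
\[
\angle_B(d,f)=\angle_B(e,f)\,\angle_B(d,e),\qquad
\angle_{gBg^{-1}}(gd,ge)=g\,\angle_B(d,e)\,g^{-1}.
\]
If $C$ is separate from $B$, then by Lemma~\ref{lem:carrier} the angle at $B$ between any two chambers of $X(C)$ is trivial. We therefore allow such a wall $C$ as either argument of $\angle^X_B$, where it stands for any chamber of $X(C)$.

\begin{lem}\label{lem:angles}
The following hold in every marking $X$.
\begin{enumerate}
\item A shortest gallery between two chambers has nontrivial labels and pairwise distinct walls. Hence $d=e$ if $\angle_B(d,e)=1$ for all walls $B$.
\item Every wall of a shortest gallery from $d$ to $X(C)$ is separate from $C$. Hence $C\in d$ if and only if $\angle_B(d,C)=1$ for all walls $B$ separate from $C$.
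\item If $B$ and $C$ are separate and $d\in X$, then $\angle_B(d,C)=1$ or $\angle_C(d,B)=1$.
\item If $o\in X(B)$, $d\in X$ and $g\in N(B)$, then $\angle_B(o,gd)=\pi_B(g)\,\angle_B(o,d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A step with trivial label can be deleted. If $B_p=B_q$ with $p<q$, translate the part of the gallery from $d_p$ to $d_{q-1}$ by $b_p^{-1}$. The translate starts at $d_{p-1}$, and the step $(B_p,b_qb_p)$ leads from its end to $d_q$. This gives a shorter gallery.

(2) If $B_p\le N(C)$, delete step $p$ and translate the rest of the gallery by $b_p^{-1}$. The result is a shorter gallery from $d$ to $X(C)$. The second assertion follows from the first and (1).

(3) Follow a gallery from $d$ until it first reaches $X(B)\cup X(C)$. None of the steps taken so far has wall $B$ or $C$.

(4) By Lemma~\ref{lem:carrier}(3), we have $\angle_B(o,go)=\pi_B(g)$. Also $\angle_B(go,gd)=\pi_B(g)\angle_B(o,d)\pi_B(g)^{-1}$. Now multiply.
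\end{proof}

The next lemma shortens a gallery that uses a wall twice, without introducing new walls.

\begin{lem}\label{lem:pinch}
Suppose that steps $p<q$ of a gallery in $X$ both have wall $B$. Replace steps $p,\dots,q$ by the single step $(B,\angle_B(d_{p-1},d_q))$, followed by those of the steps $p,\dots,q$ whose walls cross $B$, in their original order. The result is a gallery with the same ends.
\end{lem}

\begin{proof}
Put $e_{p-1}=d_{p-1}$. For $p\le j\le q$, put $e_j=b_je_{j-1}$ if $B_j\le N(B)$, and $e_j=e_{j-1}$ otherwise. All of these chambers lie in $X(B)$. We show inductively that $B_j\in e_{j-1}$ whenever $B_j\le N(B)$, and that
\[
\angle_D(e_j,d_j)=1\quad\text{for every wall } D\le N(B).
\]
Only the case $B_j\le N(B)$ needs an argument. Let $D$ be separate from $B_j$. If $D\le N(B)$, then $\angle_D(e_{j-1},B_j)=\angle_D(e_{j-1},d_{j-1})=1$. Otherwise $D$ is separate from $B$, and $\angle_D(e_{j-1},B_j)=1$ because $X(B)$ meets $X(B_j)$. So $B_j\in e_{j-1}$ by Lemma~\ref{lem:angles}(2). Taking the step $(B_j,b_j)$ from both $e_{j-1}$ and $d_{j-1}$ conjugates their angle at $B_j$ and changes no other angle. This completes the induction.

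Both $e_q$ and $d_q$ lie in $X(B)$, so their angles at walls outside $N(B)$ are also trivial. Hence $e_q=d_q$. Finally, use the moves to collect the steps with wall $B$ into one.
\end{proof}

\section{The first step from one marking toward another}\label{sec:step}

In this section we associate to markings $X$ and $Y$ a marking $\nu(X,Y)$. It will be the first vertex after $X$ on the normal form path to $Y$.

\subsection{Profiles}

The \emph{profile} of a chamber $c$ in a marking $Y$ is the family of angles
\[
\angle^Y_{c_v}(c_w,c_{w'})\qquad(v\in V;\ w,w'\notin\st(v)).
\]
Here $c$ need not belong to $Y$. If $c_v=\langle t\rangle$ is infinite, the angles at $c_v$ have the form $t^{\theta(w')-\theta(w)}$ for some function $\theta\colon V\setminus\st(v)\ra\mathbb Z$. Let $\bar\theta(w)$ be the number of distinct values of $\theta$ that are less than $\theta(w)$. The \emph{compression} of the profile is obtained by replacing these angles with $t^{\bar\theta(w')-\bar\theta(w)}$, and leaving the angles at finite walls unchanged. It does not depend on the choices of $t$ and $\theta$. Compression is idempotent, and each chamber has only finitely many possible compressed profiles.

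We say that $c$ is \emph{tight} in a marking $Z$ if there is a gallery in $Z$ whose set of walls is exactly $\{c_v\mid v\in V\}$. For example, $c$ is tight in its own marking, and its profile there is trivial.

\begin{lem}\label{lem:unique}
If $c$ is tight in $Z$ and in $Z'$, with the same profile in both, then $Z=Z'$.
\end{lem}

\begin{proof}
Let $\gamma$ be a gallery witnessing tightness in $Z$. Let $T$ be the set of chambers that can be reached from $\gamma$ by galleries with walls in $c$, and define $T'\subseteq Z'$ in the same way. For $d$ in $T$ or $T'$, put
\[
P_v(d)=\big(\angle_{c_v}(d,c_w)\big)_{w\notin\st(v)},
\]
with angles measured in the marking of $d$. Given the profile, any one entry of $P_v(d)$ determines the others. A step $(c_v,b)$ multiplies the entries of $P_v(d)$ on the right by $b^{-1}$, and leaves $P_u(d)$ unchanged for $u\neq v$. Walls outside $c$ make trivial angles between chambers of $T$, and between chambers of $T'$. So Lemma~\ref{lem:angles}(2) gives
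\begin{equation}\label{e:member}
c_v\in d\iff \angle_{c_u}(d,c_v)=1\text{ for all }u\notin\st(v).
\end{equation}

Let $d$ be the initial chamber of $\gamma$. Choose $d'\in T'$ so that $U=\{v\mid P_v(d')\neq P_v(d)\}$ is as small as possible, and suppose that $U\neq\emptyset$. Follow a gallery with walls in $c$ from $d'$ until it first reaches a chamber containing some $c_v$ with $v\in U$. For this $v$, we have $\angle_{c_u}(d',c_v)=1$ whenever $u\in U\setminus\st(v)$.

The same holds for $u\notin U\cup\st(v)$. Otherwise $\angle_{c_u}(d,c_v)=\angle_{c_u}(d',c_v)\neq1$, and Lemma~\ref{lem:angles}(3) gives $\angle_{c_v}(d,c_u)=1=\angle_{c_v}(d',c_u)$, contrary to $v\in U$. Thus $c_v\in d'$ by~\eqref{e:member}. A suitable step from $d'$ with wall $c_v$ now removes $v$ from $U$, which is a contradiction.

Hence $P_v(d')=P_v(d)$ for all $v$. By~\eqref{e:member} and induction, the steps of $\gamma$ can also be performed starting from $d'$. Lemma~\ref{lem:rigid} shows that $Z=Z'$.
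\end{proof}

\subsection{Collapsing a marking}

We give each wall a metric $\delta$. On a finite wall, distinct elements are at distance $1$. On an infinite wall $\langle t\rangle$, we put $\delta(t^i,t^j)=|i-j|$. These metrics are invariant under left and right multiplication, and are preserved by conjugation in $G$. An element $\sigma$ is \emph{between} $a$ and $b$ if $\delta(a,\sigma)+\delta(\sigma,b)=\delta(a,b)$.

\begin{lem}\label{lem:collapse}
Let $c$ be a chamber and $Y$ a marking. There is a marking $Z$ in which $c$ is tight, and in which the profile of $c$ is the compression of its profile in $Y$. Moreover, there is a map $F\colon Y\ra Z$ such that the following hold whenever $d\in Y$, $B\in d$ and $b\in B$.
\begin{enumerate}
\item If $B\notin c$, then $F(bd)=F(d)$.
\item If $B\in c$, then $B\in F(d)$, and $F(bd)=\sigma F(d)$ for some $\sigma\in B$ between $1$ and $b$.
\end{enumerate}
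\end{lem}

\begin{proof}
Fix $o\in Y$. For each $v$ we define a function $\rho_v\colon Y\ra c_v$. If $c_v$ is finite, let $\rho_v(d)=\angle_{c_v}(o,d)$. If $c_v=\langle t\rangle$ is infinite, write $\angle_{c_v}(o,c_w)=t^{\theta(w)}$ for $w\notin\st(v)$, and let $\kappa(k)$ be the number of distinct values of $\theta$ that are less than $k$. Then put
\[
\rho_v(d)=t^{\kappa(k)},\quad\text{where }\angle_{c_v}(o,d)=t^k.
\]

The \emph{new label} of a step $(B,b)$ starting at $d$ is $\rho_v(bd)\rho_v(d)^{-1}$ if $B=c_v$, and is $1$ if $B\notin c$. It is between $1$ and $b$, because $\kappa$ has increments $0$ and $1$. For a gallery from $o$ to $d$ with new labels $\sigma_1,\dots,\sigma_L$, put $f(d)=\sigma_L\cdots\sigma_1$.

The first two moves clearly preserve this product. For the third, note that $\rho_v$ changes only at steps with wall $c_v$. So two interchanged steps keep their new labels, and these labels commute. Hence $f\colon Y\ra G$ is well defined.

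For $w\in V$ and $d\in Y(c_w)$, put
\[
z_w=f(d)^{-1}c_wf(d).
\]
By Lemma~\ref{lem:carrier}(1), another choice of $d$ multiplies $f(d)$ on the left by an element of $N(c_w)$. So $z_w$ is independent of $d$. If $w$ and $w'$ are adjacent, Lemma~\ref{lem:carrier}(2) lets us use the same $d$ for both, so $z_w$ and $z_{w'}$ commute. Choosing a conjugation $c_w\ra z_w$ for each $w$ therefore defines an endomorphism $\psi$ of $G$.

We claim that $f(d)\in\psi(G)$ for every $d\in Y$. This holds for $d=o$. If it holds for $d$ and $c_v\in d$, then $c_v=f(d)z_vf(d)^{-1}\le\psi(G)$. So it holds after any step from $d$, and the claim follows. The same equation now shows that $\psi(G)$ contains every $c_v$. Thus $\psi$ is onto, and it is an automorphism by Lemma~\ref{lem:green}(2). It restricts to a conjugation on each $c_w$, hence on each $G_w$, so $z=(z_w)_{w\in V}$ is a chamber.

Let $Z$ be the marking of $z$, and put $F(d)=f(d)z$. Properties (1) and (2) hold by construction. Thus $F$ takes a gallery in $Y$ to a gallery in $Z$, by deleting the steps whose walls are not in $c$ and giving the others their new labels. Applying this to a gallery in which all walls of $c$ occur shows that $c$ is tight in $Z$. We also obtain
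\[
\angle^Z_{c_v}(F(d),F(e))=\rho_v(e)\rho_v(d)^{-1}.
\]
Taking $d\in Y(c_w)$ and $e\in Y(c_{w'})$ gives the assertion about profiles.
\end{proof}

\begin{defn}[First step]
Let $X$ and $Y$ be markings, and let $c\in X$. We define $\nu(X,Y)$ to be the unique marking in which $c$ is tight and has as its profile the compression of its profile in $Y$.
\end{defn}

Existence and uniqueness follow from Lemmas~\ref{lem:collapse} and~\ref{lem:unique}. Since $G$ preserves each marking, the choice of $c\in X$ does not matter. The function $\nu$ is equivariant under $\Out^0(G)$, and it takes only finitely many values when $X$ is fixed. We have $\nu(X,X)=X$, and if $Z=\nu(X,Y)$ then $\nu(X,Z)=Z$.

\subsection{From local to global}

A wall $C$ \emph{touches} a wall $B$ in $X$ if they are separate and some chamber of $X$ contains both. The next lemma reduces the comparison of angles in two markings to the case of touching walls.

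\begin{lem}\label{lem:propagate}
Let $X$ and $Y$ be markings, and let $\mathcal S$ be a set of walls such that:
\begin{enumerate}
\item[(i)] if $C,D\in\mathcal S$ are separate from a wall $B$ and $\angle^X_B(C,D)\neq1$, then $B\in\mathcal S$;
\item[(ii)] if $C,D\in\mathcal S$ touch $B\in\mathcal S$ in $X$ and $\angle^X_B(C,D)\neq1$, then $\angle^Y_B(C,D)\neq1$.
\end{enumerate}
Then for any separate $B,C\in\mathcal S$ there is a wall $C'\in\mathcal S$ that touches $B$ in $X$ and satisfies
\[
\angle^X_B(C,C')=\angle^Y_B(C,C')=1.
\]
\end{lem}

\begin{proof}
We use induction on the length of a shortest gallery from $X(B)$ to $X(C)$. If the length is zero, take $C'=C$. Otherwise let $C'$ be the wall of the first step. By Lemma~\ref{lem:angles}(1) and (2), the wall $C'$ is separate from both $B$ and $C$, and $\angle^X_{C'}(B,C)\neq1$. So $C'$ belongs to $\mathcal S$ and touches $B$ in $X$.

The inductive hypothesis applies to the pair $C',C$. It gives $C''\in\mathcal S$ touching $C'$ in $X$, with $\angle_{C'}(C,C'')=1$ in both markings. Then $\angle^X_{C'}(B,C'')\neq1$, and (ii) gives
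\[
\angle^Y_{C'}(B,C)=\angle^Y_{C'}(B,C'')\neq1.
\]
Lemma~\ref{lem:angles}(3), applied to a chamber containing $C$, now shows that $\angle_B(C,C')=1$ in both markings.
\end{proof}

Angles between touching walls can be computed from a single profile. Fix a wall $B$ and a chamber $e\in X(B)$, and put $h=\angle^X_B(e,\cdot)$. For any marking $Y$, choose $o\in Y(B)$ and put $h_Y=\angle^Y_B(o,\cdot)$. If a wall $C$ of type $w$ touches $B$ in $X$, then $C=ge_wg^{-1}$ for some $g\in N(B)$. Lemma~\ref{lem:angles}(4) gives $h(C)=\pi_B(g)$, and then
\begin{equation}\label{e:touch}
h_Y(C)=h(C)\,h_Y(e_w).
\end{equation}
Note also that $\angle^Y_B(C,D)=h_Y(D)h_Y(C)^{-1}$.

\begin{lem}\label{lem:moves}
If $\nu(X,Y)=X$, then $X=Y$.
\end{lem}

\begin{proof}
Every chamber of $X$ has trivial profile in $Y$, so the factor $h_Y(e_w)$ in~\eqref{e:touch} does not depend on $w$. Hence $\angle^X_B(C,D)=\angle^Y_B(C,D)$ whenever $C$ and $D$ touch $B$ in $X$. By Lemma~\ref{lem:propagate}, applied to the set of all walls, this equality holds for all $C,D$ separate from $B$. In particular, for $c\in X$ we have $\angle^Y_B(c_v,c_w)=1$ whenever $B$ is separate from $c_v$ and $c_w$.

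For $d\in Y$, let $\mathcal E(d)$ be the finite set of walls $B$ such that $\angle^Y_B(d,c_v)\neq1$ for some $c_v$ separate from $B$. Choose $d$ to minimize the size of $\mathcal E(d)$. Suppose that $c_v\notin d$, and take the first step of a shortest gallery from $d$ to $Y(c_v)$. By Lemma~\ref{lem:angles} and the previous paragraph, this step removes its own wall from $\mathcal E(d)$. It adds no other wall, which contradicts minimality. Hence $d=c$, and $X=Y$.
\end{proof}

\begin{lem}\label{lem:local}
If $X_1=\nu(X_0,X_2)$ and $X_2=\nu(X_1,Y)$, then $X_1=\nu(X_0,Y)$.
\end{lem}

\begin{proof}
Let $c\in X_0$, and let $\mathcal S$ be its set of walls. Since $c$ is tight in $X_1$, it suffices to show that the profile of $c$ in $Y$ compresses to its profile in $X_1$. Tightness also gives condition (i) of Lemma~\ref{lem:propagate} with $X=X_1$.

Fix $B\in\mathcal S$, and let $\mathcal T$ be the set of walls of $\mathcal S$ that touch $B$ in $X_1$. We use the notation of~\eqref{e:touch} with $X=X_1$, so that $e\in X_1(B)$.

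\medskip
\noindent{\bf Case I.} \emph{The wall $B$ is finite.}

Since $X_2=\nu(X_1,Y)$, there is $a\in B$ with $h_Y(e_w)=h_{X_2}(e_w)a$ for every $e_w$ separate from $B$. By~\eqref{e:touch}, the angles at $B$ between members of $\mathcal T$ are the same in $Y$ as in $X_2$. Since $X_1=\nu(X_0,X_2)$, they are also the same in $X_1$.

\medskip
\noindent{\bf Case II.} \emph{The wall $B$ is infinite.}

Identify $B$ with $\mathbb Z$, written additively. Let $C,D\in\mathcal T$ have types $w,w'$. Since $X_2=\nu(X_1,Y)$, the integers
\[
\Delta_2=h_{X_2}(e_{w'})-h_{X_2}(e_w)\quad\text{and}\quad\Delta_Y=h_Y(e_{w'})-h_Y(e_w)
\]
are both positive, both negative, or both zero. We now use $X_1=\nu(X_0,X_2)$ together with~\eqref{e:touch}. If $h(D)=h(C)$, then $h_{X_2}(D)=h_{X_2}(C)$, so $\Delta_2=\Delta_Y=0$ and $h_Y(D)=h_Y(C)$. If $h(D)=h(C)+1$, then $h_{X_2}(D)\ge h_{X_2}(C)+1$, so $\Delta_2\ge0$ and $\Delta_Y\ge0$, and hence $h_Y(D)>h_Y(C)$.

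The profile of $c$ in $X_1$ is compressed, so the values of $h$ on the walls of $\mathcal S$ separate from $B$ form an interval of integers. By Lemma~\ref{lem:propagate}, with both markings equal to $X_1$, each of these values is attained on $\mathcal T$. It follows that on $\mathcal T$ the function $h_Y$ is a strictly increasing function of $h$.

\medskip
The two cases establish condition (ii) of Lemma~\ref{lem:propagate} for $X_1$ and $Y$. That lemma extends the conclusion of each case from $\mathcal T$ to all walls of $\mathcal S$ separate from $B$, which is the required statement about profiles.
\end{proof}

\section{Ordering the paths in the graph of markings}\label{sec:order}

The \emph{graph of markings} has the markings as its vertices. It has a directed edge from $X$ to $Z$ whenever $Z=\nu(X,Y)$ for some $Y\neq X$. Finitely many edges leave each vertex, and by Lemma~\ref{lem:moves} no edge is a loop. Our aim is a well-founded order on directed paths that will decrease under rewriting.

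\subsection{Refinements of galleries}

A \emph{refinement} $\gamma\le\gamma'$ consists of two galleries, possibly in different markings, and an order-preserving injection from the steps of $\gamma$ to the steps of $\gamma'$ that preserves walls. Steps in the image are called \emph{old}. For a step $p$ of $\gamma'$ with label $b'_p$, let $b_p$ be the label of the corresponding step of $\gamma$ if $p$ is old, and let $b_p=1$ otherwise. Define
\[
\cost(\gamma,\gamma')=\sum_p\delta(b_p,b'_p).
\]

Every gallery has a refinement in every marking $Y$, obtained by visiting the sets $Y(B_p)$ in order. Refinements can be composed, and cost then satisfies the triangle inequality term by term.

\begin{lem}\label{lem:interpolate}
Let $\gamma\le\gamma'$ be a refinement, with $\gamma$ in $X$ and $\gamma'$ in $Y$. Then it factors as $\gamma\le\gamma''\le\gamma'$, where $\gamma''$ is a gallery in $\nu(X,Y)$ and
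\[
\cost(\gamma,\gamma'')+\cost(\gamma'',\gamma')=\cost(\gamma,\gamma').
\]
\end{lem}

\begin{proof}
Choose one chamber $c\in X$, and let $F_c\colon Y\ra\nu(X,Y)$ be the map of Lemma~\ref{lem:collapse}. For $g\in G$ put $F_{gc}(d)=gF_c(g^{-1}d)$. Then for each $e\in X$ the map $F_e$ has properties (1) and (2) of that lemma with respect to $e$, and $F_{ge}(d)=gF_e(g^{-1}d)$.

Let $e^0,\dots,e^k$ be the chambers of $\gamma$. Send each chamber $d$ of $\gamma'$ to $F_{e^i}(d)$, where $i$ is the number of old steps preceding it. We examine what happens to a step $(B,b')$ of $\gamma'$ starting at $d$, and write $e=e^i$.

Suppose that the step is not old. If $B\notin e$, its two ends have the same image, and we delete it. If $B\in e$, it becomes a step with wall $B$ and a label between $1$ and $b'$.

Suppose that the step is old, and has label $b$ in $\gamma$. Then $B\in e$ and $e^{i+1}=be$. The image of its initial chamber is $F_e(d)$, which contains $B$. The image of its terminal chamber is
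\[
F_{be}(b'd)=bF_e(b^{-1}b'd)=b\sigma F_e(d),
\]
with $\sigma$ between $1$ and $b^{-1}b'$. So it becomes a step with wall $B$ and label $b\sigma$, which is between $b$ and $b'$.

These steps form the gallery $\gamma''$, and the equation for costs holds term by term.
\end{proof}

\subsection{Weight and order on paths}

Fix a finite sequence of vertices of $\Gamma$ in which every ordered pair of vertices occurs consecutively. The \emph{test gallery} at a chamber $c$ starts at $c$, has the corresponding sequence of walls $c_v$, and has all labels trivial.

\begin{defn}[Weight]
A \emph{chain} over a sequence of markings $X_0,\dots,X_m$ is a sequence of refinements $\gamma_0\le\dots\le\gamma_m$, where $\gamma_j$ lies in $X_j$ and $\gamma_0$ is a test gallery. The weight of the chain is
\[
\operatorname{length}(\gamma_m)+\sum_{j=1}^m\cost(\gamma_{j-1},\gamma_j).
\]
The \emph{weight} $W(X_0,\dots,X_m)$ is the least weight of a chain over this sequence.
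\end{defn}

\begin{lem}\label{lem:weight}
Let $X_0,\dots,X_m$ be markings.
\begin{enumerate}
\item If consecutive terms are distinct, then $m\le W(X_0,\dots,X_m)$.
\item Deleting a term other than the first does not increase the weight.
\item Inserting $\nu(X_j,X_{j+1})$ between $X_j$ and $X_{j+1}$ does not increase the weight.
\end{enumerate}
\end{lem}

\begin{proof}
Every gallery in a chain has walls of all types. If $\cost(\gamma_{j-1},\gamma_j)=0$, then deleting some steps with trivial labels from $\gamma_j$ leaves the sequence of steps of $\gamma_{j-1}$. So $X_{j-1}=X_j$ by Lemma~\ref{lem:rigid}, which proves (1). For (2), compose two refinements or discard the last one. Part (3) follows from Lemma~\ref{lem:interpolate}.
\end{proof}

Given markings $X$ and $Y$, put $Z_0=X$ and $Z_{j+1}=\nu(Z_j,Y)$. If none of $Z_0,\dots,Z_j$ equals $Y$, then Lemmas~\ref{lem:moves} and~\ref{lem:weight} give
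\[
j+1\le W(Z_0,\dots,Z_j,Y)\le W(X,Y).
\]
So the sequence reaches $Y$. Stopping when it first does so, we obtain a directed path, which we call the \emph{greedy path} from $X$ to $Y$.

Replacing a subpath by a greedy path cannot increase the weight. To handle the case of equality, define the \emph{size} $s(X,Z)$ to be the sum of $\delta(1,\alpha)$ over the entries $\alpha$ of the profile in $Z$ of a chamber of $X$. It does not depend on the chamber.

\begin{lem}\label{lem:tie}
Suppose that there is an edge from $X_0$ to $X_1$, and that $m\ge2$ and
\[
W(X_0,X_1,X_2,\dots,X_m)=W(X_0,X_2,\dots,X_m).
\]
Let $Z=\nu(X_0,X_2)$. Then either $X_1=Z$ or $s(X_0,X_1)<s(X_0,Z)$.
\end{lem}

\begin{proof}
Take a chain $\gamma_0\le\dots\le\gamma_m$ of least weight, with $\gamma_0$ the test gallery at $c$. By hypothesis, omitting $\gamma_1$ leaves the weight unchanged and gives a chain of least weight over $X_0,X_2,\dots,X_m$. In particular, the triangle inequality for $\gamma_0\le\gamma_1\le\gamma_2$ is an equality in every term.

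Fix $v\in V$ and $w,w'\notin\st(v)$, and choose consecutive steps of $\gamma_0$ with walls $c_w$ and $c_{w'}$. Let $I$ be the set of steps of $\gamma_2$ strictly between their images. We claim that at most one step in $I$ has wall $c_v$.

Suppose that there are two. For each $j\ge2$, apply Lemma~\ref{lem:pinch} to their images in $\gamma_j$. No image of a step of $\gamma_0$ is affected. Whether an affected step is retained, deleted or merged depends only on its wall, so the new galleries again form a chain over $X_0,X_2,\dots,X_m$. No cost increases, because invariance of $\delta$ gives
\[
\delta(b_k\cdots b_1,\ b'_k\cdots b'_1)\le\sum_{i=1}^k\delta(b_i,b'_i).
\]
The last gallery becomes shorter. This contradicts minimality and proves the claim.

Let $\alpha$, $\beta$ and $\bar\beta$ be the angles at $c_v$ from $c_w$ to $c_{w'}$ in $X_1$, $X_2$ and $Z$, respectively. If no step in $I$ has wall $c_v$, then $\alpha=\beta=1$. Otherwise the unique such step has label $\beta$, and its label in $\gamma_1$ is $\alpha$, where an absent step is counted as having label $1$. In either case $\alpha$ is between $1$ and $\beta$.

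We deduce that $\alpha$ is between $1$ and $\bar\beta$. If $c_v$ is finite, then $\bar\beta=\beta$. If $c_v$ is infinite, describe the profiles at $c_v$ in $X_1$ and $X_2$ by functions $\theta_1$ and $\theta_2$, using the same generator. What we have proved, applied to all pairs $u,u'\notin\st(v)$, shows that $\theta_1(u)<\theta_1(u')$ implies $\theta_2(u)<\theta_2(u')$. The values of $\theta_1$ form an interval of integers, since there is an edge from $X_0$ to $X_1$. Therefore
\[
\bar\theta_2(u')-\bar\theta_2(u)\ge\theta_1(u')-\theta_1(u)\quad\text{whenever }\theta_1(u)<\theta_1(u'),
\]
as required.

Summing over $v,w,w'$ gives $s(X_0,X_1)\le s(X_0,Z)$. If equality holds, then $c$ has the same profile in $X_1$ and in $Z$, so $X_1=Z$ by Lemma~\ref{lem:unique}.
\end{proof}

There are finitely many $\Out^0(G)$-orbits of edges, so the sizes of edges are bounded by some integer $M$.

\begin{defn}[Path order]
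For a directed path $P=(X_0,\dots,X_m)$, put $W_j=W(X_j,\dots,X_m)$ and $s_j=s(X_{j-1},X_j)$, and let
\[
\omega(P)=(W_0,\ M-s_1,\ W_1,\ M-s_2,\ \dots,\ M-s_m,\ W_m,\ 0,\ 0,\ \dots).
\]
We write $P'\prec P$ if $\omega(P')$ is lexicographically smaller than $\omega(P)$.
\end{defn}

This order is well founded. Along a descending chain the entry $W_0$ does not increase, so the paths have bounded length by Lemma~\ref{lem:weight}(1). The chain therefore gives a lexicographically descending sequence in $\mathbb N^k$ for a fixed $k$.

\begin{lem}\label{lem:decrease}
Let $P=(X_0,\dots,X_m)$ be a directed path with $X_{i+1}\neq\nu(X_i,X_{i+2})$. Let $P'$ be obtained by replacing $(X_i,X_{i+1},X_{i+2})$ with the greedy path from $X_i$ to $X_{i+2}$. Then $P'\prec P$.
\end{lem}

\begin{proof}
The replacement consists of deleting $X_{i+1}$ and then making insertions as in Lemma~\ref{lem:weight}(3), or, if $X_{i+2}=X_i$, deleting $X_{i+2}$ as well. So none of $W_0,\dots,W_i$ increases, and $s_1,\dots,s_i$ are unchanged. If one of these weights decreases, we are done.

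Otherwise Lemma~\ref{lem:tie} applies to $X_i,\dots,X_m$, and gives
\[
s_{i+1}<s(X_i,\nu(X_i,X_{i+2})).
\]
The right side is then positive, so $X_{i+2}\neq X_i$, and $\nu(X_i,X_{i+2})$ is the next vertex of $P'$ after $X_i$. Thus the entry $M-s_{i+1}$ decreases.
\end{proof}

\section{Interlude: The weight function for free products}\label{sec:interlude}

The examples in this section are illustrations, and no proof depends on them.

When $\Gamma$ has no edges, joining each chamber of a marking $Y$ to its walls produces a Bass--Serre tree for $G$. The walls of a chamber $c\in X$ span a finite subtree. Contracting the edges of this subtree that do not meet a wall of $c$ leaves a labeled bipartite tree of the kind used by McCullough and Miller~\cite{mm}. The marking $\nu(X,Y)$ is the one in which the walls of $c$ span exactly this smaller tree, with compressed angles.

Let $G=\langle a,b,x,y\mid a^2,b^2,x^2,y^2\rangle$, and denote walls by their generators. Consider the markings of the chambers
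\[
X\colon(a,b,x,y),\qquad X'\colon(a,aba,x,y),\qquad Y\colon(a,aba,axa,y).
\]
The portion $b,x$ of the test gallery in $X$ becomes $b,a,x$ in $X'$, with a nontrivial label on $a$. In $Y$ the angle at $a$ between $b$ and $x$ is trivial again. A refinement must nevertheless keep the inserted step, and must pay to undo its effect. This is how the weight detects that the path $(X,X',Y)$ can be improved to the single edge $(X,Y)$.

Now let $Y$ be the marking of $(a,aba,x,xyx)$ instead. The portion $b,y$ becomes $b,a,y$ and then $b,a,x,y$, and nothing is undone. The path $(X,X',Y)$ is again replaced by a single edge. This time the improvement is that the second insertion is made earlier, and it is recorded by the size of the first edge. Lemma~\ref{lem:tie} says that, for every graph $\Gamma$, one of these two kinds of progress always occurs.

\section{The automorphism groups have finite convergent rewriting systems}\label{sec:proof}

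\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\Out^0(G)$, and let $K$ be the finite stabilizer of $X^\circ$ in $H$. Choose a finite set $T\subseteq H$ such that $t\mapsto tX^\circ$ is a bijection onto the set of terminal vertices of edges leaving $X^\circ$. Our alphabet is
\[
A=T\sqcup(K\setminus\{1\}).
\]

A word $a_1\cdots a_n\in A^*$ determines a directed path from $X^\circ$ through the markings $a_1\cdots a_jX^\circ$. Each letter of $T$ contributes an edge, and letters of $K$ contribute nothing. Conversely, given $h\in H$ and a directed path from $X^\circ$ to $hX^\circ$, there is exactly one word
\[
t_1\cdots t_mk\qquad(t_j\in T,\ k\in K)
\]
that represents $h$ and determines this path; here $k$ is omitted if it is trivial. Let $\nf(h)$ be this word for the greedy path. In particular, $A$ generates $H$ as a monoid. We take the finite set of rules
\begin{align*}
R={}&\{\,ka\ra\nf(ka)\mid k\in K\setminus\{1\},\ a\in A\,\}\\
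&\cup\{\,tt'\ra\nf(tt')\mid t,t'\in T,\ tX^\circ\neq\nu(X^\circ,tt'X^\circ)\,\}.
\end{align*}

We first prove termination. By equivariance of $\nu$ and Lemma~\ref{lem:decrease}, applying a rule of the second kind anywhere in a word strictly decreases its path in the order $\prec$.

A rule of the first kind leaves the path unchanged, because each edge is the greedy path between its ends. Such a rule either multiplies two letters of $K$, or has the form $kt\ra t'k'$ with $t,t'\in T$ and with $k'\in K$ possibly omitted. Assign to each letter of $K$ in a word the number $1+n$, where $n$ is the number of letters of $T$ to its right. A rule of the first kind decreases the sum of these numbers. Since $\prec$ is well founded, every sequence of rewritings is finite.

It remains to prove uniqueness of irreducible representatives. An irreducible word representing $h$ has the form $t_1\cdots t_mk$, and its path $(X_0,\dots,X_m)$ satisfies
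\[
X_{j+1}=\nu(X_j,X_{j+2})\qquad(0\le j\le m-2).
\]
If $m\ge1$, we also have $X_m=\nu(X_{m-1},X_m)$. Lemma~\ref{lem:local} and downward induction give $X_{j+1}=\nu(X_j,X_m)$ for all $j<m$. No $X_j$ with $j<m$ equals $X_m$, since no edge is a loop. The path is therefore greedy, and the word is $\nf(h)$. By termination every element has an irreducible representative, so it has exactly one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We now drop the assumption that $\st(v)\neq V$ for all $v$, and use Lemma~\ref{lem:closure} throughout.

(1) Let $U=\{v\mid\st(v)\neq V\}$. The group $G_U$ has trivial center, so $\Inn(G)$ is the direct product of $G_U$ and a finite group. Hence $\Inn(G)$ has a finite convergent rewriting system. So does $\Aut^0(G)$, which is an extension with kernel $\Inn(G)$ and quotient $\Out^0(G)$.

(2) By Lemma~\ref{lem:green}(3), for each $v$ there are finitely many conjugacy classes of homomorphisms $G_v\ra G$. The group $\Aut(G)$ permutes these classes, and $\Aut^0(G)$ is the common stabilizer of the classes of the inclusions. So $\Aut^0(G)$ and $\Out^0(G)$ have finite index in $\Aut(G)$ and $\Out(G)$.

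(3) By Laurence's theorem~\cite{laurence}, under this hypothesis $\Aut(G)$ is generated by graph symmetries, inversions and partial conjugations. It therefore permutes the conjugacy classes of the standard generators and their inverses. The kernel of this action is $\Aut^0(G)$, which again has finite index.

(4) The McCool group is $\Aut^0(F_n)$, and it has finite index in the loop braid group~\cite{damiani}.

The palindromic automorphism group $\Pi$ of $F_n=\langle x_1,\dots,x_n\rangle$ is the centralizer in $\Aut(F_n)$ of the involution that inverts every $x_i$. Let $G$ be the free product of groups of order two generated by $r_0,\dots,r_n$. Putting $x_i=r_0r_i$ identifies $F_n$ with the characteristic subgroup of words of even length, on which $r_0$ acts as that involution. Thus $\Pi$ is isomorphic to the stabilizer of $r_0$ in $\Aut(G)$. The resulting map $\Pi\ra\Out(G)$ has finite kernel, and its image contains $\Out^0(G)$ with finite index. Hence $\Pi$ has a finite convergent rewriting system.
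\end{proof}

\begin{thebibliography}{99}

\bibitem{am} Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015), 55--83.

\bibitem{amp} P.~Ardaiz Gal\'e and C.~Mart\'inez P\'erez, \emph{The McCullough--Miller complex for right angled Artin groups}, arXiv:2506.03377.

\bibitem{bhh} M.~Brittenham, S.~Hermiller and D.~Holt, \emph{Algorithms and topology of Cayley graphs for groups}, J. Algebra \textbf{415} (2014), 112--136.

\bibitem{crsv} R.~Charney, K.~Ruane, N.~Stambaugh and A.~Vijayan, \emph{The automorphism group of a graph product with no SIL}, Illinois J. Math. \textbf{54} (2010), 249--262.

\bibitem{corrigan} G.~Corrigan, \emph{Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations}, arXiv:2503.05527.

\bibitem{damiani} C.~Damiani, \emph{A journey through loop braid groups}, Expo. Math. \textbf{35} (2017), 252--285.

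\bibitem{davis} M.~W.~Davis, \emph{Buildings are CAT(0)}, in: Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 108--123.

\bibitem{echlpt} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson and W.~P.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{gl} R.~D.~Gray and M.~Linton, \emph{Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups}, arXiv:2607.07496.

\bibitem{green} E.~R.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{gs} J.~R.~J.~Groves and G.~C.~Smith, \emph{Soluble groups with a finite rewriting system}, Proc. Edinburgh Math. Soc. \textbf{36} (1993), 283--288.

\bibitem{gk} M.~Guti\'errez and S.~Krsti\'c, \emph{Normal forms for basis-conjugating automorphisms of a free group}, Internat. J. Algebra Comput. \textbf{8} (1998), 631--669.

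\bibitem{gpr} M.~Guti\'errez, A.~Piggott and K.~Ruane, \emph{On the automorphisms of a graph product of abelian groups}, arXiv:0710.2573.

\bibitem{hm} S.~Hermiller and J.~Meier, \emph{Algorithms and geometry for graph products of groups}, J. Algebra \textbf{171} (1995), 230--257.

\bibitem{laurence} M.~R.~Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. \textbf{52} (1995), 318--334.

\bibitem{mccool} J.~McCool, \emph{On basis-conjugating automorphisms of free groups}, Canad. J. Math. \textbf{38} (1986), 1525--1529.

\bibitem{mm} D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. \textbf{122} (1996), no.~582.

\bibitem{muhlherr} B.~M\"uhlherr, \emph{Automorphisms of graph-universal Coxeter groups}, J. Algebra \textbf{200} (1998), 629--649.

\bibitem{pr} A.~Piggott and K.~Ruane, \emph{Normal forms for automorphisms of universal Coxeter groups and palindromic automorphisms of free groups}, Internat. J. Algebra Comput. \textbf{20} (2010), 1063--1086.

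\bibitem{tits} J.~Tits, \emph{Sur le groupe des automorphismes de certains groupes de Coxeter}, J. Algebra \textbf{113} (1988), 346--357.

\bibitem{toinet} E.~Toinet, \emph{A finitely presented subgroup of the automorphism group of a right-angled Artin group}, J. Group Theory \textbf{15} (2012), 811--822.

\end{thebibliography}

\end{document}
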